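# Constraints on R-parity Violation from $K\to\pi\nu\bar\nu$ without Single Product Dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounds on $R$-parity violating couplings from $K^+\to\pi^+\nu\bar\nu$ are normally derived for one product of couplings at a time, because left- and right-handed squark exchange can cancel. We remove this assumption when only the third generation of squarks is light, keeping all 27 complex couplings $\lambda'_{ijk}$. We show that a cancellation necessarily produces a lepton number violating scalar amplitude, proportional to the sbottom mixing parameter $\rho$. We find the exact region that the measured rate allows for the two chiral amplitudes. Adding $B_{d,s}$ mixing and neutrino masses, we find that all 18 products $\lambda'_{i13}\lambda'^*_{i'23}$ and $\lambda'_{i32}\lambda'^*_{i'31}$ are simultaneously below $1.5\times10^{-5}\,(\tilde m/100\ {\rm GeV})^2$. This holds for $\rho\ge10^{-3}$, TeV-scale sbottoms and degenerate sneutrinos no heavier than these. The resulting limit on the axial $s\to d\nu\bar\nu$ coupling is more than two orders of magnitude stronger than the direct one.

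## I. Introduction

The NA62 experiment has recently combined its 2016–2024 data and obtained ${\rm Br}(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\times10^{-11}$ [1]. This agrees with the standard model (SM) value of about $8.4\times10^{-11}$ [2], and leaves little room for new flavor changing neutral currents (FCNC).

In the minimal supersymmetric standard model (MSSM) with $R$-parity violation, squarks mediate the decay at tree level [3–6]. Deshpande, Ghosh and He [4] included the interference with the SM. They limited products of two $\lambda'$ couplings to about $10^{-5}$ for 100 GeV squarks, assuming that one product dominates and that nothing cancels. Deandrea, Welzel and Oertel [5] bounded the total amplitude, and then individual products under further assumptions. Mandal and Pich [7] gave the corresponding limits for a single leptoquark.

The dominance assumption matters. The $K\to\pi$ transition sees only the vector quark current, to which $\tilde b_R$ and $\tilde b_L$ exchange contribute with opposite signs. The axial current is probed directly by $K\to\pi\pi\nu\bar\nu$ and hyperon decays, whose limits are about a thousand times weaker in amplitude [8, 9].

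The closest earlier work is that of Su and Tandean [10]. They arranged such a cancellation between two leptoquarks and limited it with kaon mixing and charged lepton flavor violation. With arbitrary $\lambda'$ the kaon mixing argument is not available. Tree-level sneutrino exchange, proportional to $\lambda'_{i12}\lambda'^*_{i21}$, can cancel the box diagrams.

In this work we obtain bounds that hold with all couplings present. We take the first two generations of squarks to be decoupled, as in natural supersymmetry [11]. There are three results.

1. For nonzero sbottom mixing, the $K^+$ rate alone bounds all 18 products, and we give the optimal bound.
2. For any mixing, including zero, $B_d$ and $B_s$ mixing prevent a cancellation between the lepton flavor sums of the two amplitudes.
3. With neutrino masses included, all 18 products are bounded at about twice the largest value allowed for a single product, for mixing as small as $10^{-3}$.

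The amplitudes we use are known. The scalar operator in $K\to\pi\nu\nu$, and its origin in leptoquark mixing, were studied in Ref. [12]. Sbottom mixing was applied to $\Delta L=2$ kaon decays with charged leptons in Ref. [13]. Sneutrino exchange in meson mixing and the one-loop neutrino mass are reviewed in Ref. [6]. To our knowledge, the inequalities that tie these amplitudes to the cancellation are new.

Section II contains the effective Lagrangian and the constraints from the $K^+$ rate. Section III adds $B$ mixing and neutrino masses, and describes the cancellations that survive. Section IV summarizes the results.

## II. FCNC from bottom squark exchange

As in Ref. [4], the only $R$-parity violating term is $\lambda'_{ijk}\hat L_i\hat Q_j\hat D^c_k$. We write it in the mass basis of the down-type quarks and charged leptons, and assume no flavor mixing in the soft terms. Except for the neutrino mass, we work at tree level in $\lambda'$.

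Let the sbottom mass matrix ${\cal M}^2$ have diagonal entries $m_L^2,m_R^2$ and off-diagonal entry $m^2_{LR}$. Define

$$\rho=\frac{|m^2_{LR}|}{m_Lm_R}=\frac{m_b|A_b-\mu\tan\beta|}{m_Lm_R}<1 .\tag{1}$$

For $m_L=m_R=1.5$ TeV this is $\rho\simeq10^{-3}\,|A_b-\mu\tan\beta|/{\rm TeV}$. The inverse matrix $G={\cal M}^{-2}$ has

$$G_{LL}=\frac1{m_L^2(1-\rho^2)},\qquad G_{RR}=\frac1{m_R^2(1-\rho^2)},\qquad |G_{LR}|=\rho\sqrt{G_{LL}G_{RR}} .$$

In two-component notation, $\tilde b_L$ couples to $J_L=\lambda'_{i3k}\nu_id^c_k$ and $\tilde b_R^*$ couples to $J_R=\lambda'_{ij3}\nu_id_j$. Integrating out the sbottoms gives

$${\cal L}=G_{LL}J_LJ_L^\dagger+G_{RR}J_R^\dagger J_R+(G_{LR}J_LJ_R+{\rm h.c.}).\tag{2}$$

It is convenient to introduce four vectors in lepton flavor space,

$$(a_j)_i=\sqrt{G_{RR}/2}\;\lambda'_{ij3},\qquad (c_j)_i=\sqrt{G_{LL}/2}\;\lambda'_{i3j},\qquad j=1,2 .\tag{3}$$

The first two terms of Eq. (2) are Fierz rearranged as usual. For the last we use $(\nu_id^c)(\nu_{i'}d)+(i\leftrightarrow i')=-(\nu_i\nu_{i'})(d^cd)$. Adding the SM amplitude $S$, we obtain

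$$\begin{aligned}{\cal L}={}&\bar s\gamma^\mu\left[(S+X_L)_{ii'}P_L+(X_R)_{ii'}P_R\right]d\;\bar\nu_{i'}\gamma_\mu P_L\nu_i\\&+\tfrac12(D_1)_{ii'}\,\bar sP_Ld\;\overline{\nu^c_i}P_L\nu_{i'}+\tfrac12(D_2)_{ii'}\,\bar sP_Rd\;\bar\nu_iP_R\nu^c_{i'}+{\rm tensor}+{\rm h.c.}\end{aligned}\tag{4}$$

Up to overall phases of $D_{1,2}$, the coefficients are

$$X_L=a_1a_2^\dagger,\qquad X_R=-c_2c_1^\dagger,\qquad D_1=\rho\,(a_1c_2^T+c_2a_1^T),\qquad D_2=\rho\,(a_2c_1^T+c_1a_2^T)^* .\tag{5}$$

The tensor operators are antisymmetric in lepton flavor.

We write $\|\cdot\|$ for the Frobenius norm, and set $X=X_L+X_R$, $x=\|X_L\|$ and $y=\|X_R\|$. The quantity to be bounded is

$${\cal P}=\max\left\{\Big(\sum_{ii'}|\lambda'_{i13}\lambda'_{i'23}|^2\Big)^{1/2}\Big(\frac{100\ {\rm GeV}}{m_R}\Big)^2,\ \Big(\sum_{ii'}|\lambda'_{i32}\lambda'_{i'31}|^2\Big)^{1/2}\Big(\frac{100\ {\rm GeV}}{m_L}\Big)^2\right\}.\tag{6}$$

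By Eq. (3), ${\cal P}=2(1-\rho^2)(100\ {\rm GeV})^2\max(x,y)$. A bound on ${\cal P}$ limits all 18 products at once. The 100 GeV normalization serves only for comparison with Ref. [4].

### A. $K^+\to\pi^+\nu\bar\nu$ process

Let $q^2$ be the squared missing mass, and let $\Phi=[(m_K+m_\pi)^2-q^2][(m_K-m_\pi)^2-q^2]$. The scalar matrix element is $\langle\pi|\bar sd|K\rangle=B_0f_0$, with $B_0=(m_K^2-m_\pi^2)/(m_s-m_d)$.

The three terms displayed in Eq. (4) give final states of different lepton number, so they do not interfere. After spin sums and angular averaging, a vector coefficient of unit size gives $|{\cal A}|^2=f_+^2\Phi/6$. A scalar coefficient gives $B_0^2f_0^2q^2/4$, with a further factor $1/2$ in the sum over ordered flavor pairs. Hence

$$\frac{d\Gamma}{dq^2}=\frac{\Phi^{1/2}}{1536\pi^3m_K^3}\left[\Phi f_+^2\,\|S+X\|^2+\tfrac34B_0^2q^2f_0^2\left(\|D_1\|^2+\|D_2\|^2\right)\right].\tag{7}$$

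The tensor operators add a non-negative term, since antisymmetric and symmetric flavor matrices do not interfere. We drop this term, which can only weaken our bounds. Statements of optimality refer to Eq. (7).

We treat the NA62 result as a counting measurement with efficiency $\varepsilon(q^2)$. The branching ratio inferred with the SM spectrum is then

$${\rm Br}=N\left[\|S+X\|^2+\eta^2Q\right],\tag{8}$$

where

$$Q=|a_1|^2|c_2|^2+|a_1^\dagger c_2|^2+|a_2|^2|c_1|^2+|a_2^\dagger c_1|^2,\qquad \eta^2=\frac32\rho^2B_0^2\,\frac{\int dq^2\,\varepsilon\,q^2\Phi^{1/2}f_0^2}{\int dq^2\,\varepsilon\,\Phi^{3/2}f_+^2}.\tag{9}$$

The standard normalization of the rate, $\kappa_+=5.17\times10^{-11}$ [2], corresponds to $N=1.64\times10^{-3}\ {\rm TeV}^4$.

The product $B_0D_{1,2}$ is invariant under QCD running. We therefore evaluate the quark masses at the TeV scale, where $m_s-m_d\simeq44$ MeV and $B_0\simeq5.1$ GeV. We use linear form factors with slopes $\lambda_+=0.030$ and $\lambda_0=0.014$. We take $\varepsilon$ constant in the two signal regions, $0<q^2<0.010\ {\rm GeV}^2$ and $0.026<q^2<0.068\ {\rm GeV}^2$ [14]. The ratio of integrals in Eq. (9) is then $1.07\ {\rm GeV}^{-2}$, so

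$$\eta\simeq6.4\,\rho .\tag{10}$$

The efficiency model is not critical. The ratio of the two integrands increases with $q^2$ and equals $0.67\ {\rm GeV}^{-2}$ at the lower edge of the second region. Any efficiency that puts at least half of the SM signal in that region therefore gives $\eta\ge3.6\rho$.

The SM matrix is $S={\rm diag}(S_e,S_e,S_\tau)$, where the charm contribution makes $|S_e|$ slightly larger than $|S_\tau|$. We write $\sigma=|S_e|$. We take ${\rm Br}_{\rm SM}=8.4\times10^{-11}$ and ${\rm Br}\le12.7\times10^{-11}$, the upper end of the Gaussian 90% interval. The constraint is

$$\|S+X\|^2+\eta^2Q\le\|S\|^2+\Delta ,\tag{11}$$

with

$$\sigma=1.35\times10^{-4}\ {\rm TeV}^{-2},\qquad\Delta=2.62\times10^{-8}\ {\rm TeV}^{-4},\qquad R\equiv\sqrt{\Delta+2\sigma^2}=2.50\times10^{-4}\ {\rm TeV}^{-2}.$$

Varying ${\rm Br}_{\rm SM}$ between $7.7\times10^{-11}$ and $8.6\times10^{-11}$ changes the bounds below by about 1%.

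If only one product is present, Eq. (11) allows at most

$$x=\sigma+\sqrt{\sigma^2+\Delta},\qquad {\cal P}=6.9\times10^{-6}.\tag{12}$$

This is the update of Ref. [4], and it is our benchmark for the simultaneous bounds.

### B. Constraints from $K^+\to\pi^+\nu\bar\nu$ process

We first show that whatever is removed from the vector rate by a cancellation reappears in $Q$. Let

$$p=\frac{|a_1^\dagger c_2|}{|a_1||c_2|},\qquad p'=\frac{|a_2^\dagger c_1|}{|a_2||c_1|}.$$

If one of the four vectors vanishes, the inequalities below follow by continuity. From Eqs. (5) and (9),

$$\|X\|^2=x^2+y^2-2\,{\rm Re}\,(a_1^\dagger c_2)(c_1^\dagger a_2)\ \ge\ x^2+y^2-2xy\,pp',\tag{13}$$

$$Q\ \ge\ 2xy\sqrt{(1+p^2)(1+p'^2)}\ \ge\ 2xy\,(1+pp').\tag{14}$$

Adding the two gives

$$\|X\|^2+Q\ge(x+y)^2 .\tag{15}$$

Next we include the interference with the SM. The matrix $X$ has rank at most two. Let $\xi_1\ge\xi_2$ be its two largest singular values, and put $n=\xi_1+\xi_2$ and $\delta=\xi_1-\xi_2$. The cofactor matrix of $X$ is $-(a_1\times c_2)(a_2\times c_1)^\dagger$, so

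$$\xi_1\xi_2=|a_1\times c_2|\,|a_2\times c_1|=xy\sqrt{(1-p^2)(1-p'^2)} .\tag{16}$$

Since $pp'+\sqrt{(1-p^2)(1-p'^2)}\le1$, Eqs. (13) and (16) give $\delta^2\ge(x-y)^2$. The triangle inequality for the trace norm gives $n\le x+y$. Thus

$$|x-y|\le\delta\le n\le x+y .\tag{17}$$

Von Neumann's trace inequality [15] gives $|{\rm Tr}\,S^\dagger X|\le\sigma n$. Equation (11) therefore implies

$$(\xi_1-\sigma)^2+(\xi_2-\sigma)^2+\eta^2Q\le R^2 .\tag{18}$$

We now insert Eq. (15), use $\|X\|^2=(n^2+\delta^2)/2$, and apply Eq. (17). For $\eta<1$ we find

$$\eta^2(x+y)^2+\frac{1-\eta^2}{2}\left[(x-y)^2+n^2\right]-2\sigma n\le\Delta\quad\text{for some } n\in[\,|x-y|,\ x+y\,].\tag{19}$$

**This is the exact region of $(x,y)$ allowed by Eq. (11).** To see that every such point is reached, take real vectors in the $e$–$\mu$ plane with $|a_1|=|a_2|=\sqrt x$ and $|c_1|=|c_2|=\sqrt y$. Let the angles between $a_1,c_2$ and between $a_2,c_1$ both have cosine $p\ge0$.

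Equations (13)–(15) are then equalities, and

$$\delta=|x-y|,\qquad n^2=(x-y)^2+4xy(1-p^2).$$

So $p$ can be chosen to give any $n$ in the interval. Finally, multiply $a_1$ and $c_2$ by a common $2\times2$ unitary matrix $U$. This leaves $Q$ unchanged and sends $X\to UX$. By the polar decomposition, $U$ can be chosen so that ${\rm Tr}\,S^\dagger X=-\sigma n$. Equation (11) then coincides with Eq. (19).

To extract a bound, we minimize Eq. (19) over all $n$. The minimum is at $n=2\sigma/(1-\eta^2)$, and gives

$$\eta^2(x+y)^2+\frac{1-\eta^2}{2}(x-y)^2\le K,\qquad K=\Delta+\frac{2\sigma^2}{1-\eta^2}.$$

Applying the Cauchy–Schwarz inequality to $2\max(x,y)=(x+y)+|x-y|$, we obtain

$$\max(x,y)\le\frac1{2\eta}\sqrt{K\,\frac{1+\eta^2}{1-\eta^2}} .\tag{20}$$

Equality requires $x+y=t/\eta^2$ and $|x-y|=2t/(1-\eta^2)$, with $t^2=K\eta^2(1-\eta^2)/(1+\eta^2)$. The minimizing $n$ lies in its interval when $2\sigma\eta^2/(1-\eta^2)\le t\le\sigma$. For our inputs this holds for all $\eta\le1/2$, so Eq. (20) is optimal there. At small mixing it reads ${\cal P}\lesssim3.9\times10^{-7}/\rho$.

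For $\eta^2\ge1/2$, extra couplings cannot raise the maximum at all. Equation (11) only becomes stronger as $\eta$ grows, so it is enough to take $\eta^2=1/2$. Let $x\ge y$ and write $n=x+vy$ with $|v|\le1$. The left side of Eq. (19) becomes

$$x^2-2\sigma x+y\left[\tfrac12(1+v)x-2\sigma v\right]+\tfrac14(3+v^2)y^2 .$$

For $x\ge2\sigma$ the bracket is at least $\sigma(1-v)\ge0$, and so $x^2-2\sigma x\le\Delta$. For $x<2\sigma$ this inequality holds trivially. The single product limit, Eq. (12), therefore applies to all couplings simultaneously. This regime requires $\rho\gtrsim0.11$, which is very large for TeV-scale sbottoms. Smaller mixing is treated in the next section.

Equation (18) also gives $\eta^2Q\le R^2$. This bounds 18 further products, which do not appear in Ref. [4]:

$$\Big[\sum_{ii'}\left(|\lambda'_{i13}\lambda'_{i'32}|^2+|\lambda'_{i23}\lambda'_{i'31}|^2\right)\Big]^{1/2}\le\frac{7.8\times10^{-7}}{\rho}\,\frac{m_Lm_R}{(100\ {\rm GeV})^2}.\tag{21}$$

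It is the simultaneous version of the limits on the scalar operator in Ref. [12].

## III. Constraints from other processes

**Constraint from $B_d$ and $B_s$ mixing**

The four vectors in Eq. (3) also couple to sneutrinos. Sneutrino exchange generates the operator $(\bar bP_Lq)(\bar bP_Rq)$, for $q=d,s$, with coefficients

$$C_d=\sum_i\frac{\lambda'_{i13}\lambda'^*_{i31}}{m^2_{\tilde\nu_i}},\qquad C_s=\sum_i\frac{\lambda'_{i23}\lambda'^*_{i32}}{m^2_{\tilde\nu_i}} .\tag{22}$$

No other couplings contribute at tree level. We take

$$|C_d|\le10^{-6}\ {\rm TeV}^{-2},\qquad|C_s|\le3\times10^{-5}\ {\rm TeV}^{-2}.\tag{23}$$

These limits are conservative. In the vacuum insertion approximation each value by itself gives more than the measured mass difference, and global fits allow less [16].

Let $m_0$ be the lightest sneutrino mass, and define

$$W={\rm diag}(m_0^2/m^2_{\tilde\nu_i}),\qquad t_L={\rm Tr}\,WX_L,\qquad t_R={\rm Tr}\,WX_R .$$

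The nonzero eigenvalues of $WX$ are those of the $2\times2$ matrix

$$\begin{pmatrix}t_L&-a_2^\dagger Wc_2\\ c_1^\dagger Wa_1&t_R\end{pmatrix}.$$

Its off-diagonal entries are proportional to $C_s^*$ and $C_d$. Its eigenvalues $z_1,z_2$ therefore solve

$$(z-t_L)(z-t_R)=\tau,\qquad\tau=-\tfrac14m_0^4G_{LL}G_{RR}\,C_dC_s^* .\tag{24}$$

Setting $z=t_L$ in the characteristic polynomial gives $(t_L-z_1)(t_L-z_2)=-\tau$. So $t_L$ lies within $\sqrt{|\tau|}$ of an eigenvalue, and the same is true of $t_R$. Since $0<W\le1$, both eigenvalues have modulus at most $\xi_1$. By Eq. (18), $\xi_1\le\sigma+R$. Hence

$$|t_L|,\ |t_R|\le\sigma+R+\sqrt{|\tau|} .\tag{25}$$

In terms of the couplings,

$$\Big|\sum_iW_{ii}\lambda'_{i13}\lambda'^*_{i23}\Big|\le\left(7.7\times10^{-6}+5.5\times10^{-8}\frac{m_0^2}{m_Lm_R}\right)\Big(\frac{m_R}{100\ {\rm GeV}}\Big)^2 .\tag{26}$$

The same bound holds for $\sum_iW_{ii}\lambda'_{i32}\lambda'^*_{i31}$, with $m_L$ in the last factor.

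Equation (26) is valid for every $\rho$, including zero. If only one lepton flavor has $\lambda'$ couplings, it bounds each product separately, with $m_0$ the mass of that sneutrino. For $m_0^2\simeq m_Lm_R$, the limit on $|C_dC_s|$ could be relaxed a hundredfold at a cost of only 7%.

**Constraint from neutrino masses**

The sbottom loop gives the neutrino mass matrix [6, 17]

$$(m_\nu)_{ii'}=\frac{3\,m^2_{LR}}{16\pi^2}\,\frac{\ln(m_2^2/m_1^2)}{m_2^2-m_1^2}\sum_{j=1,2}m_{d_j}\left(\lambda'_{ij3}\lambda'_{i'3j}+\lambda'_{i3j}\lambda'_{i'j3}\right)+{\rm const}\times\lambda'_{i33}\lambda'_{i'33},\tag{27}$$

where $m_1\le m_2$ are the sbottom masses. We require the singular values of this matrix to be below $m_{\max}=0.1$ eV [18]. This assumes that the loop is not cancelled by a source outside the model, such as bilinear terms or right-handed neutrinos.

We do allow cancellations between the $d$, $s$ and $b$ quark terms, with $\lambda'_{i33}$ arbitrary. Neutrino masses alone then do not bound $x$ and $y$, and they must be combined with the two previous constraints. In this part the sneutrinos are degenerate, as in Ref. [4], so that $W=1$.

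Put $\kappa=\sqrt{m_s/m_d}\simeq4.5$. Divide $a_1,c_1$ by $\sqrt\kappa$ and multiply $a_2,c_2$ by $\sqrt\kappa$. This leaves $X_L$ and $X_R$ unchanged, and we use the rescaled vectors until Eq. (37). Equation (27) becomes

$$m_\nu=k\sqrt{m_dm_s}\;H+(\text{rank one}),\qquad H=Z+Z^T,\qquad Z=a_1c_1^T+c_2a_2^T,\tag{28}$$

where

$$|k|=\frac{3\rho}{8\pi^2}\,\frac{m_1^2m_2^2\ln(m_2^2/m_1^2)}{m_2^2-m_1^2}\ \ge\ \frac{3\rho\,m_1^2}{8\pi^2}.$$

Let $h_1\ge h_2$ be the two largest singular values of $H$. By Weyl's inequality [15], the second singular value of a matrix cannot exceed the largest singular value of any rank one perturbation of it. Therefore

$$h_2\le\omega\equiv\frac{8\pi^2m_{\max}}{3\rho\,m_1^2\sqrt{m_dm_s}}\simeq\frac{2.6\times10^{-7}}{\rho\,m_1^2},\tag{29}$$

where we used $\sqrt{m_dm_s}\simeq10$ MeV at the TeV scale.

$B$ mixing controls the quantity $\gamma^2=|c_1^\dagger a_1|^2+|c_2^\dagger a_2|^2$:

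$$\gamma=\tfrac12m_0^2\sqrt{G_{LL}G_{RR}}\left(\frac{|C_d|^2}{\kappa^2}+\kappa^2|C_s|^2\right)^{1/2}\le\frac{6.8\times10^{-5}\ {\rm TeV}^{-2}}{1-\rho^2}\,\frac{m_0^2}{m_Lm_R}.\tag{30}$$

Equation (24) gives $t_Lt_R=z_1z_2+\tau$. The product of two eigenvalues is bounded by $\xi_1\xi_2$ [15], and $|\tau|\le\gamma^2/2$. Hence

$$|t_Lt_R|\le\xi_1\xi_2+\gamma^2/2 .\tag{31}$$

Now consider the vector $u=a_1\times c_1+c_2\times a_2$, which satisfies $(Z-Z^T)_{ij}=\epsilon_{ijl}u_l$. Expanding the cross products and using the equality in Eq. (13), we find

$$|u|^2=|a_1|^2|c_1|^2+|a_2|^2|c_2|^2-\gamma^2+x^2+y^2-\|X\|^2+2\,{\rm Re}\,t_L^*t_R,\tag{32}$$

$$\|H\|^2=2|u|^2+4\gamma^2-8\,{\rm Re}\,t_L^*t_R .\tag{33}$$

The first two terms of Eq. (32) sum to at least $2xy$. Define $V=|u|^2+4\xi_1\xi_2+4\gamma^2$. With Eq. (31), these two identities give

$$(x+y)^2\le V+\delta^2,\qquad h_1^2\le\|H\|^2\le2V .\tag{34}$$

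It remains to bound $|u|$. The cofactor matrix of a $3\times3$ matrix is quadratic in its entries. Splitting $Z$ into its symmetric and antisymmetric parts gives

$${\rm cof}\,H=2\left({\rm cof}\,Z+{\rm cof}\,Z^T\right)-uu^T .$$

The operator norm of ${\rm cof}\,H$ is $h_1h_2$, and that of $uu^T$ is $|u|^2$. Also ${\rm cof}\,Z=(a_1\times c_2)(c_1\times a_2)^T$ has norm $\xi_1\xi_2$, by Eq. (16). Thus $|u|^2\le4\xi_1\xi_2+h_1h_2$.

Using Eqs. (29) and (34), this becomes

$$V\le8\xi_1\xi_2+4\gamma^2+\omega\sqrt{2V},\qquad\text{so}\qquad\sqrt V\le\sqrt{8\xi_1\xi_2}+2\gamma+\sqrt2\,\omega .\tag{35}$$

Since $\delta^2+8\xi_1\xi_2\le2n^2$, the first inequality in Eq. (34) now gives

$$x+y\le\sqrt2\,n+2\gamma+\sqrt2\,\omega .\tag{36}$$

Equation (18) confines $(n,\delta)$ to the disc $(n-2\sigma)^2+\delta^2\le2R^2$. On this disc $\sqrt2\,n+\delta\le2\sqrt2\,\sigma+\sqrt6\,R$. Adding $|x-y|\le\delta$ to Eq. (36), we arrive at

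$$\max(x,y)\le\sqrt2\,\sigma+\sqrt{\tfrac32}\,R+\gamma+\frac{\omega}{\sqrt2}.\tag{37}$$

Numerically,

$${\cal P}\le1.0\times10^{-5}+1.4\times10^{-6}\,\frac{m_0^2}{m_Lm_R}+\frac{3.7\times10^{-9}}{\rho}\Big(\frac{1\ {\rm TeV}}{m_1}\Big)^2 .\tag{38}$$

This bound does not depend on the efficiency model used in Eq. (10). We do not claim that its constants are optimal. Table I collects the results.

| $\rho$ | $K^+\to\pi^+\nu\bar\nu$ alone | With $B$ mixing and neutrino masses |
|---|---|---|
| $10^{-4}$ | $3.9\times10^{-3}$ | $4.9\times10^{-5}$ |
| $10^{-3}$ | $3.9\times10^{-4}$ | $1.5\times10^{-5}$ |
| $3\times10^{-3}$ | $1.3\times10^{-4}$ | $1.3\times10^{-5}$ |
| $10^{-2}$ | $3.9\times10^{-5}$ | $1.2\times10^{-5}$ |
| $3\times10^{-2}$ | $1.4\times10^{-5}$ | $1.2\times10^{-5}$ |
| $6\times10^{-2}$ | $7.9\times10^{-6}$ | $7.9\times10^{-6}$ |
| $\gtrsim0.11$ | $6.9\times10^{-6}$ | $6.9\times10^{-6}$ |

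*Table I. Upper bounds on ${\cal P}$, Eq. (6), with all 27 couplings arbitrary. The last column is the smaller of Eq. (38) and the middle column, for $m_1\ge1$ TeV and $m_0^2\le m_Lm_R$. The one-at-a-time limits of Ref. [4] from this decay reach $1.17\times10^{-5}$. Some products involving only $e$ and $\mu$ have stronger one-at-a-time limits from charged lepton processes [4, 7].*

**Remark on the remaining cancellations**

Two of our assumptions cannot be dropped if only these observables are used.

First, the bound on ${\cal P}$ needs $\rho\ne0$. At $\rho=0$, take $a_1=c_2$ along one lepton flavor and $a_2=c_1$ along another. Then $X$, $C_d$, $C_s$ and $m_\nu$ all vanish for couplings of any size.

This lepton flavor violating direction is limited by charged lepton processes. If one of the flavors is $\tau$, stop exchange gives

$$\frac{{\rm Br}(\tau\to\ell K^{*0})}{{\rm Br}(\tau\to\nu K^{*-})}\simeq\left|\frac{\lambda'\lambda'^*}{4\sqrt2\,G_FV_{us}m_{\tilde t_L}^2}\right|^2 .$$

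The Belle limits, which are $4.3\times10^{-8}$ or lower [19], then allow about $3\times10^{-4}$ in the units of Table I. Equation (38) is stronger than this for $\rho$ above about $1.3\times10^{-5}$.

Second, squarks of different generations can cancel. Keep only $\lambda'_{313}$, $\lambda'_{323}$, $\lambda'_{321}$ and $\lambda'_{322}$, with

$$\frac{\lambda'_{313}\lambda'^*_{323}}{m^2_{\tilde b_R}}=\frac{\lambda'_{322}\lambda'^*_{321}}{m^2_{\tilde s_L}} .$$

The vector amplitude vanishes, there is no tree-level meson mixing, and sbottom mixing plays no role. Our bounds therefore do not extend to a fully degenerate squark spectrum. If the other squarks give a known contribution to the vector amplitude, it can be included in $S$. The upper bounds then hold with $\sigma$ the largest singular value of the new $S$, and with $\Delta$ recomputed from the data.

**Prediction for $K_L\to\pi^0\pi^0\nu\bar\nu$**

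The new axial amplitude obeys $\|X_L-X_R\|\le x+y$. For $\rho\ge10^{-3}$ and the masses of Table I, Eq. (36) with $n\le2\sigma+\sqrt2R$ gives

$$\|X_L-X_R\|\le1.4\times10^{-3}\ {\rm TeV}^{-2}\simeq6\,\|S\| .\tag{39}$$

The decay $K_L\to\pi^0\pi^0\nu\bar\nu$ measures the Hermitian part of $S+X_L-X_R$. Its SM branching ratio is of order $10^{-13}$ [8], and the experimental limit is $8.1\times10^{-7}$ [9]. The direct bound on the axial amplitude is thus weaker than $10^3\|S\|$. Equation (39) improves on it by more than two orders of magnitude. It keeps the lepton number conserving rate below about 60 times the SM value, or of order $10^{-11}$.

## IV. Conclusions

We have studied whether the $K^+\to\pi^+\nu\bar\nu$ bounds on $R$-parity violation survive when all 27 couplings $\lambda'_{ijk}$ are present. With only the third generation of squarks light, they do, unless the sbottom mixing is very small.

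A cancellation between $\tilde b_L$ and $\tilde b_R$ exchange forces a scalar $\Delta L=2$ contribution to the same decay. This leads to the exact allowed region, Eq. (19), and to the optimal bound, Eq. (20). Independently of the mixing, $B_d$ and $B_s$ oscillations bound the lepton flavor sums of the two amplitudes separately, at $7.8\times10^{-6}\,(\tilde m/100\ {\rm GeV})^2$ for sneutrinos no heavier than the sbottoms.

With neutrino masses included, all 18 products are below $1.5\times10^{-5}\,(\tilde m/100\ {\rm GeV})^2$ for $\rho\ge10^{-3}$ and the masses of Table I. This is about twice the largest value that the present $K^+$ data allow for a single product. The same analysis bounds 18 further products and restricts the axial $s\to d\nu\bar\nu$ coupling far below its direct limit.

Cancellations between squarks of different generations are not excluded by these arguments. The singlet quark model of Ref. [4] has not been considered here.
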